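# The triply graded homology of the coloured Hopf link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morton and Lukac computed the HOMFLY polynomial of the Hopf link coloured by two partitions. We lift their formula to triply graded Khovanov–Rozansky homology. One component carries Cautis's clasp for an arbitrary partition, and the other carries an arbitrary column or, more generally, an arbitrary Schur functor. The homology lies in even degrees and is given by a two-parameter deformation of the Morton–Lukac product. The proof computes the homology of the unknot in every colour. We also settle the case of two row clasps.

## 1. Introduction

### 1.1 Previous results

Let $\langle\lambda,\mu\rangle$ be the HOMFLY polynomial of the positive Hopf link coloured by partitions $\lambda,\mu$, and put $\langle\lambda\rangle=\langle\lambda,\emptyset\rangle$. Morton and Lukac [ML] proved that
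$$\sum_{l\ge0}\frac{\langle\lambda,1^l\rangle}{\langle\lambda\rangle}z^l=\prod_{i\ge1}\frac{1+v^{-1}s^{2\lambda_i-2i+1}z}{1+v^{-1}s^{-2i+1}z}\cdot\sum_{l\ge0}\langle1^l\rangle z^l, \tag{1}$$
and that $\langle\lambda,\mu\rangle/\langle\lambda\rangle$ is the Schur function $s_\mu$ of this series. The formula has since been extended to decorations with reversed strings; see [MM].

Cautis [C2] defined a triply graded homology for links coloured by arbitrary partitions. Its Euler characteristic is the coloured HOMFLY polynomial. Refined Chern–Simons theory [AS] suggests that for the Hopf link it is given by Macdonald polynomials. To my knowledge, the rigorous results are as follows.

* **Unknot.** One column is immediate, and one row is due to Hogancamp [Ho]. Wang [W2] found minimal complexes for two columns. For general $\lambda$, Gorsky, Gukov and Stošić [GGS] conjectured that the homology is a free supercommutative algebra.
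* **Hopf link.** The case of two columns is known [HRW2]; see [Wed, W1] for $\mathfrak{sl}_N$ homology. So is the case of a row and a single box [HM]; see also [Co]. Gorsky and Wedrich [GW] introduced Schur-functor colours and spectral sequences for generalised Hopf links.
* **Two rows.** A formula was proposed in [GNSSS]. Huang, Jiang and Oblomkov [HJO] derived its bottom row from the coloured Oblomkov–Rasmussen–Shende conjecture. They record the identification with link homology as open.

### 1.2 New results

Let $u,h,a$ record the internal, cohomological and Hochschild degrees. Put
$$w=h/u,\qquad q=w^2,\qquad t=u^2 .$$
We call a homology *even* if it lies in even $h$-degrees. We write $\mathcal H$ both for a homology and for its Poincaré series. Both components of the Hopf link have framing $0$.

Let $k_1\ge\dots\ge k_r>0$ be the column lengths of $\lambda$. Define a ring homomorphism $\rho_\lambda$ on symmetric functions, and a series $U_\lambda$, by
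$$\sum_{l\ge0}\rho_\lambda(e_l)z^l=\prod_{i\ge1}\frac{1+aq^{\lambda_i}t^iz}{1-t^{i-1}z},\qquad 
U_\lambda=\prod_{(i,j)\in\lambda}\frac{1+aq^{j-1}t^{i}}{q^{\lambda_i-j}-t^{k_j-i+1}} .$$
All fractions are expanded in powers of $t$. Let $\mathrm{Mac}_\lambda$ be the monic Macdonald polynomial with parameters $(q^{-1},t)$. By [Mac, VI (6.17)], $U_\lambda=\rho_\emptyset(\mathrm{Mac}_\lambda)$.

**Theorem A.** For every partition $\lambda$, Cautis's homology of the $\lambda$-coloured unknot is even, with Poincaré series $U_\lambda$.

A component can also be coloured by a Schur functor $\mathbb S^\mu$, as in [GW]. One takes $|\mu|$ uncoloured parallels and passes to a multiplicity space for an action of $\mathfrak S_{|\mu|}$ on the homology. We construct this action in §6. For a column, $\mathbb S^{1^l}$ agrees with Cautis's colour $1^l$.

**Theorem B.** For all partitions $\lambda,\mu$ and all $l\geq 0$, the following homologies are even, and
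$$\mathcal H(\mathrm{Hopf};\lambda,1^l)=U_\lambda\,\rho_\lambda(e_l),\qquad \mathcal H(\mathrm{Hopf};\lambda,\mathbb S^\mu)=U_\lambda\,\rho_\lambda(s_\mu).$$
More generally, take any coloured link with even homology, and add a positive meridian coloured $\mathbb S^\mu$ to a component coloured $\lambda$. The homology stays even, and its series is multiplied by $\rho_\lambda(s_\mu)$.

Set $q=s^2$, $t=s^{-2}$, $a=-s^2v^{-2}$ and multiply by $(-v/s)^{|\lambda|+|\mu|}$. Then Theorem B becomes exactly (1) and the Morton–Lukac formula for $\langle\lambda,\mu\rangle$. Thus their main theorem is the Euler characteristic of ours.

**Theorem C.** Let $n,m\ge1$ and $Q=q^{-1}$. The homology of the Hopf link with row clasps $(n)$ and $(m)$ is even, with series
$$U_{(n)}U_{(m)}\sum_{j=0}^m\binom mj_{Q}t^{m-j}(t;Q)_j\prod_{i=0}^{j-1}\frac{1+aq^{n+i}t}{1+aq^it}\;=\;U_{(n)}\,\rho_{(n)}(\mathrm{Mac}_{(m)}).$$

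The bottom row is Hochschild cohomology in degree $0$, which is our coefficient of $a^{n+m}$. By Theorem C it is a monomial times
$$\frac1{(t;Q)_n(t;Q)_m}\sum_{d=0}^m\binom md_Q(t;Q)_{m-d}\,t^dQ^{nd}.$$
This is the series predicted in [HJO, Corollary D]. Together with [HJO, Theorem A], it proves the bottom-row coloured Oblomkov–Rasmussen–Shende conjecture, in its virtual-weight form, for every curve $x^ny^m=0$.

We therefore obtain the refined Chern–Simons formula $U_\lambda\,\rho_\lambda(\mathrm{Mac}_\mu)$ when $\mu$ is a column and $\lambda$ is arbitrary, and when both are rows. We do not prove it for two arbitrary clasps. We also do not determine the ring structure in Theorem A.

The parity method comes from Elias and Hogancamp [EH]. Expanding one crossing of a Hopf link and then applying a Markov move follows Wang [W1]. Step 1 of §4 is modelled on the Gyoja–Aiston idempotents used in [ML].

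## 2. Conventions and quoted results

We work over $\mathbb Q$. For a sequence $\mathbf l$ of non-negative integers, $R^{\mathbf l}$ is the ring of $\mathfrak S_{\mathbf l}$-invariant polynomials in $|\mathbf l|$ variables of degree $2$.

The *split* $S_{k,l}\colon(k+l)\to(k,l)$ is the bimodule $R^{(k,l)}$. The *merge* $M_{k,l}\colon(k,l)\to(k+l)$ is $u^{-kl}R^{(k,l)}$. A *web* is a diagram made of merges and splits. Singular Soergel bimodules are the summands of finite sums of shifted webs. A *complex* means a bounded above complex of these bimodules.

The product $XY$ is $X$ on top of $Y$, and $X\otimes Y$ is $X$ to the left of $Y$. We often omit identity strands. Strands labelled $0$ may be erased, and strands labelled $1$ are called *thin*. Monomials act as grading shifts. We write $\mathcal H(X)$ for the cohomology of the complex obtained by applying Hochschild homology to each term of $X$.

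On two adjacent strands, the web $E^{(p)}$ moves $p$ units from right to left, and $F^{(p)}$ moves $p$ units from left to right. For $0\le p\le\min(k,l)$ put
$$\Omega_p=F^{(k-p)}E^{(l-p)}\colon(k,l)\to(l,k).$$
Thus $\Omega_p$ splits $l$ as $(l-p,p)$, merges $l-p$ with $k$, splits the result as $(l,k-p)$, and merges $k-p$ with $p$. The crossing $T^\varepsilon_{k,l}$ of sign $\varepsilon=\pm$ is the Rickard complex with terms $w^{\varepsilon p}\Omega_p$. An omitted sign is $+$. Square brackets denote balanced quantum numbers and binomials in $u$.

We use the following known facts.

**(F1)** [KLMS, HRW1] Merges and splits are associative, and $M_{k,l}S_{k,l}\cong{k+l\brack k}\mathbf 1$. On labels $(k,l)$ with $d-b+k-l\ge0$,
$$E^{(d)}F^{(b)}\cong\bigoplus_i{d-b+k-l\brack i}F^{(b-i)}E^{(d-i)}.$$

**(F2)** [C2, HRW1] Up to homotopy, $T^+$ and $T^-$ are inverse and satisfy the braid relations. Merges and splits slide through crossings without shift. Moreover $MT^\varepsilon_{k,l}\simeq u^{\varepsilon kl}M$ and $T^\varepsilon_{k,l}S\simeq u^{\varepsilon kl}S$. On thin strands, arbitrary bounded complexes slide through crossings [SW].

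**(F3)** [C2, §4] We have $\mathcal H(XY)\cong\mathcal H(YX)$, and the Markov moves
$$\mathcal H\big((X\otimes\mathbf 1_p)T^+_{p,p}\big)\cong u^{p^2}(ah)^p\,\mathcal H(X),\qquad \mathcal H\big((X\otimes\mathbf 1_p)T^-_{p,p}\big)\cong u^{-p^2}\mathcal H(X).$$
Here the crossing is on the last two strands. By symmetry the same holds on the first two.

**(F4)** [Wi, CKM] Singular Soergel bimodules have the Krull–Schmidt property. Over $\mathbb Q(u)$, the split Grothendieck group of bimodules $\mathbf l\to\mathbf l'$ is $\operatorname{Hom}_{U_u(\mathfrak{gl}_N)}(\Lambda^{\mathbf l},\Lambda^{\mathbf l'})$ for large $N$, where $\Lambda^{\mathbf l}=\bigotimes_i\Lambda^{l_i}$. This identification respects both products.

**(F5)** [Ho, EH] On thin strands let $T_i$ cross strands $i$ and $i+1$, and put $L_m=T_{m-1}\cdots T_1T_1\cdots T_{m-1}$. There are bounded complexes $K_m$ on $m$ thin strands with $K_1=\mathbf 1$ and $T_iK_m\simeq wK_m\simeq K_mT_i$, and exact triangles
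$$t\,K_{m-1}\otimes\mathbf 1\to L_m(K_{m-1}\otimes\mathbf 1)\to K_m . \tag{2}$$
(We reflect the diagrams of [HM] and omit the extra Koszul factor used there.)

Let $c_m^\varepsilon=T_1^\varepsilon\cdots T_{m-1}^\varepsilon$, which carries the last strand to the first position. Multiplying (2) by $c_m^-$ gives the triangle
$$t\,c_m^-(K_{m-1}\otimes\mathbf 1)\to c_m^+(K_{m-1}\otimes\mathbf 1)\to w^{1-m}K_m . \tag{3}$$
By (F2), $c_m^\varepsilon(K_{m-1}\otimes\mathbf 1)\simeq(\mathbf 1\otimes K_{m-1})c_m^\varepsilon$.

We say that $Z$ is *built from* $Z_1,\dots,Z_n$ if it is homotopy equivalent to an iterated extension of them. If every $\mathcal H(Z_i)$ is even, the connecting maps vanish. Then $\mathcal H(Z)$ is even and the series add. We also need a converse.

**Lemma 1.** Suppose there is a long exact sequence
$$\cdots\to\alpha\mathcal H(Z)\to\beta\mathcal H(Z)\to\mathcal H(Z')\to\cdots,$$
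where $\alpha,\beta$ are monomials of even $h$-degree and $\deg_h\alpha<\deg_h\beta$. If $\mathcal H(Z')$ is even, then so is $\mathcal H(Z)$, and $\mathcal H(Z')=(\beta-\alpha)\mathcal H(Z)$.

*Proof.* The first map is surjective in odd degrees. If the odd part of $\beta\mathcal H(Z)$ were non-zero, it would have a top degree, and $\alpha\mathcal H(Z)$ would vanish in that degree. So $\mathcal H(Z)$ is even, and the sequence is short exact. ∎

Our diagrams contain $r$ consecutive distinguished strands, called *columns*. We use two operations throughout.

* $A_j^\varepsilon[b]$ takes a strand labelled $b$ lying just right of the columns. It moves this strand left across columns $r,\dots,j+1$ by crossings of sign $\varepsilon$, and merges it into column $j$.
* $B_j^\varepsilon[b]$ splits a strand labelled $b$ off the right of column $j$. It moves this strand right across columns $j+1,\dots,r$ by crossings of sign $\varepsilon$.

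We omit $[b]$ when $b=1$.

**Lemma 2.** Suppose the columns are the last strands of $X$, and column $j$ has label $k$. Then
$$\mathcal H\big((X\otimes\mathbf 1_b)B_j^{-\varepsilon}[b]A_j^\varepsilon[b]\big)\cong u^{-kb}D_{k,b}\,\mathcal H(X),\qquad D_{k,b}=\prod_{i=1}^b\frac{1+at^{k+i}}{1-t^i}.$$

*Proof.* Conjugate by the braid that moves column $j$ to the right of the other columns with crossings of sign $-\varepsilon$. By (F2) this reduces us to $j=r$, where $BA=S_{k,b}M_{k,b}$.

Up to the shift $u^{-kb}$, this bimodule is resolved by the Koszul complex on the differences of power sums $p_i(x,y)-p_i(x',y')$ for $i\le k+b$. Here $x$ has $k$ variables and $y$ has $b$. Closing the last strand sets $y'=y$. The first $k$ elements then resolve the identity bimodule $R^{(k)}$. The other $b$ lie in the ideal generated by the first $k$, so a change of basis makes them zero. What remains is the identity bimodule tensored with $R^{(b)}$ and with an exterior algebra on generators of degrees $at^{k+1},\dots,at^{k+b}$. ∎

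## 3. Clasped complexes

For a weakly decreasing sequence $\mathbf k$, let $V(\mathbf k)$ be the irreducible module whose Young diagram has *column* lengths $\mathbf k$. It occurs in $\Lambda^{\mathbf l}$ only if $\mathbf k$ dominates the decreasing rearrangement of $\mathbf l$.

Suppose $\mathbf k$ is a block of consecutive labels at the top of $X$. We say that $X$ is *clasped above* along $\mathbf k$ if $EX\simeq0$ for every adjacent pair in the block. *Clasped below* is defined by $XF\simeq0$. A single strand is always a clasped block. By (F2), a block stays clasped after another strand passes over or under all of it.

If some consecutive strands are divided into clasped blocks $\mathbf k^1,\dots,\mathbf k^n$, we say that they have *type* $V(\mathbf k^1)\otimes\dots\otimes V(\mathbf k^n)$.

**Lemma 3.** Let $Z\colon\mathbf l\to\mathbf l'$ be a complex. Suppose the strands $\mathbf l$ at the top of $X$ have type $V$, and the strands $\mathbf l'$ at the bottom of $X'$ have type $V'$. If $\operatorname{Hom}(V,V')=0$, then $X'(\mathbf 1\otimes Z\otimes\mathbf 1)X\simeq0$.

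*Proof.* All complexes are bounded above, so we may contract term by term. We may thus assume that $Z$ is one indecomposable bimodule.

By skew Howe duality, $V\subset\Lambda^{\mathbf l}$ is the joint kernel of the maps $E$ inside the blocks. Likewise $V'$ is the quotient of $\Lambda^{\mathbf l'}$ by the images of the maps $F$ inside the blocks. By semisimplicity and the hypothesis, every homomorphism $\Lambda^{\mathbf l}\to\Lambda^{\mathbf l'}$ is a sum of maps of the forms $gE$ and $Fg$.

By (F4), $[Z]$ is therefore a linear combination of classes $[YE]$ and $[FY]$, with each $Y$ a bimodule. Compare coefficients of $[Z]$ in the basis of indecomposables. This shows that a shift of $Z$ is a summand of some $YE$ or $FY$, and the claim follows. ∎

Taking $X'=\mathbf 1$ and using the Pieri rule gives the form we use most.

**Corollary 4.** Let $X$ be clasped above along $\mathbf k$, and let $Z\colon(\mathbf k,\mathbf b)\to\mathbf l$ be a complex. If $l_1+\dots+l_i>k_1+\dots+k_i+|\mathbf b|$ for some $i$, then $ZX\simeq0$.

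We now recall Cautis's clasp [C1, C2]. Call a bimodule $\mathbf k\to\mathbf k$ *negligible* if it is a sum of bimodules that factor through sequences whose rearrangements strictly dominate $\mathbf k$.

For $p=\min(k,l)$, the identity of $\Omega_p$ gives a chain map $w^pT^-\to w^{-p}T^+$. Its cone is built from shifts of the $\Omega_{p'}$ with $p'<p$. Put $n(\mathbf k)=\sum_{i<j}\min(k_i,k_j)$, and let $\Theta$ be $q^{-n(\mathbf k)}$ times the full twist on $\mathbf k$. It lies in $h$-degrees $\le0$. Changing the crossings of a negative half twist gives a map $\mathbf 1\to\Theta$, whose cone $\Gamma$ is equivalent to a bounded negligible complex. The clasp is
$$P_{\mathbf k}=\operatorname{hocolim}(\mathbf 1\to\Theta\to\Theta^2\to\cdots).$$
To colour a component by $\lambda$, one cables it with the column lengths $\mathbf k$ of $\lambda$ and inserts $P_{\mathbf k}$.

**Lemma 5.** The cone of $\mathbf 1\to P_{\mathbf k}$ is equivalent to a bounded above complex of negligible bimodules, and $P_{\mathbf k}$ is clasped above and below. If $X$ is clasped above, then $P_{\mathbf k}X\simeq X$, and similarly below.

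*Proof.* By (F2), full twists commute with webs up to a power of $u$. If $\mathbf l$ strictly dominates $\mathbf k$, then $n(\mathbf l)<n(\mathbf k)$. So $E\Theta^i$ and $\Theta^iF$ are equivalent to complexes in degrees $\le-2i$. For the same reason $\Theta^i\Gamma$ is equivalent to a negligible complex in degrees $\le C-2i$, with $C$ a constant.

The complexes $\Theta^i\Gamma$ filter the cone, which proves the first claim. It follows that $EP_{\mathbf k}$ and $P_{\mathbf k}F$ are equivalent to complexes in arbitrarily negative degrees, so they are contractible. The last claim follows from the first and Lemma 3. ∎

**Lemma 6.** If $X$ is clasped above along columns $j,\dots,r$, then $A_j^+[b]X\simeq A_j^-[b]X$. If $X'$ is clasped below along them, then $X'B_j^+[b]\simeq X'B_j^-[b]$.

*Proof.* Expand the crossing with a column $i>j$. The term $\Omega_p$ contains a subdiagram from $(k_j,\dots,k_i,b-p)$ to a sequence beginning with $k_j+b$. For $p>0$ it is contractible by Corollary 4, whatever the signs of the other crossings. Only $\Omega_0$ remains, and its shift does not depend on the sign. So we may change the signs one at a time. The second statement is the reflection of the first. ∎

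**Lemma 7.** On labels $(k,p)$ with $k\ge p$, put
$$C^\varepsilon=(M_{k-p,p}\otimes\mathbf 1)(\mathbf 1\otimes T^\varepsilon_{p,p})(S_{k-p,p}\otimes\mathbf 1).$$
If $X$ is clasped above along $(k,p)$, then $C^\varepsilon X\simeq(wu^{p-k})^{\varepsilon p}X$.

*Proof.* We have $\Omega_iX\simeq0$ for $i<p$, so $T^{-\varepsilon}_{k,p}X\simeq w^{-\varepsilon p}\Omega_pX$. Sliding the merge of $\Omega_p$ through a crossing and untwisting gives $T^\varepsilon_{p,k}\Omega_p\simeq u^{\varepsilon p(k-p)}C^\varepsilon$. Now apply $T^\varepsilon_{p,k}$ to the first equivalence. ∎

## 4. Proof of Theorem A

We use induction on the number of rows; the empty partition is trivial. Let $\bar\lambda$ be $\lambda$ without its first row. Its column lengths are $l_j=k_j-1$ for $1\le j\le r$. Write $P=P_{\mathbf k}$ and $\bar P=P_{\mathbf l}$.

In this section $K_m$, $T_i$ and $c_m^\varepsilon$ act on thin strands to the right of the columns. For $1\le j\le r$ define
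$$Z_j=\mathcal H\big(A^+_r\cdots A^+_j\,K_{r-j+1}\,B^-_j\cdots B^-_r\,P\big),$$
$$Y_j=\mathcal H\big(A^+_j\cdots A^+_1\,(\bar P\otimes K_j)\,B^-_1\cdots B^-_j\big).$$
We show that $Z_1\cong Y_r$. We then compute $Y_r$ from $\mathcal H(\bar P)$, and $\mathcal H(P)$ from $Z_1$.

### Step 1: $Z_1\cong Y_r$

Put $\mathbf A=A_r\cdots A_1$. By cyclicity it suffices to prove
$$\mathbf A(\bar P\otimes K_r)\simeq P\mathbf A(\bar P\otimes K_r)\simeq P\mathbf A(\mathbf 1\otimes K_r).$$

For a merge $M$ of two adjacent thin strands, $uMK_r\simeq MT_iK_r\simeq wMK_r$. A bounded complex equivalent to a non-trivial cohomological shift of itself is contractible. So $K_r$ is clasped above, with type $V(1^r)=\mathrm{Sym}^r$.

Tensoring with $\mathrm{Sym}^r$ adds at most one box to each column. Hence $\mathbf k$ dominates $\mathbf m$ for every constituent $V(\mathbf m)$ of $V(\mathbf l)\otimes\mathrm{Sym}^r$. By Lemma 3, $\mathbf A(\bar P\otimes K_r)$ is clasped above. Lemma 5 gives the first equivalence.

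Since $\lambda$ has only $r$ columns, $V(\mathbf k)$ occurs in $V(\mathbf m)\otimes\mathrm{Sym}^r$ only for $\mathbf m=\mathbf l$. So it does not occur in $\Lambda^{\mathbf l'}\otimes\mathrm{Sym}^r$ when the rearrangement of $\mathbf l'$ strictly dominates $\mathbf l$. By Lemmas 3 and 5,
$$P\mathbf A\big(\mathrm{Cone}(\mathbf 1\to\bar P)\otimes K_r\big)\simeq0 .$$
This gives the second equivalence.

### Step 2: computing $Y_j$

By Lemma 2 and induction, $Y_1$ is even and equals $u^{-l_1}\frac{1+at^{k_1}}{1-t}U_{\bar\lambda}$.

Let $j\ge2$ and apply (3) to $K_j$. By Lemma 6 and $\bar P^2\simeq\bar P$, we may choose the signs of the $A_i$ and $B_i$ separately in each term of the triangle. In the term containing $c_j^\varepsilon$, take $A_i=A_i^\varepsilon$ and $B_i=B_i^{-\varepsilon}$. This term is
$$W^\varepsilon=\mathcal H\big(B_1\cdots B_j\,A_j\cdots A_1c_j^\varepsilon\,(\bar P\otimes K_{j-1}\otimes\mathbf 1)\big).$$
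The strand going to column $1$ now has all its crossings of one sign. Sliding diagrams past it gives
$$A_j\cdots A_1c_j^\varepsilon\simeq A_1A_j\cdots A_2,\qquad B_jA_1\simeq A_1T_1^\varepsilon B_j. \tag{4}$$
After these two moves, the crossing $T_1^\varepsilon$ is the only part of the diagram that involves the rightmost position. Put $\kappa_+=uah$ and $\kappa_-=u^{-1}$. The Markov move gives
$$W^\varepsilon\cong\kappa_\varepsilon\,\mathcal H(B_1\cdots B_{j-1}\,A_1B_jA_j\,X),\qquad X=A_{j-1}\cdots A_2(\bar P\otimes K_{j-1}).$$

In $A_1B_j$ the crossings with columns $j+1,\dots,r$ cancel. Untwisting at column $j$ shows that $A_1B_jA_j\simeq u^{\varepsilon l_j}A_1'$, where $A_1'$ is $A_1$ with its crossing at column $j$ replaced by $\Omega_0$.

The other term of that crossing is $\Omega_1$, which is absent if $l_j=0$. With $\Omega_1$ in place, column $1$ receives a strand from column $j$, and the last thin strand is not used until afterwards. So this term of $A_1X$ contains a subdiagram from $(\mathbf l,1^{j-2})$ to a sequence beginning $(l_1+1,\dots,l_{j-1}+1)$. It is contractible by Corollary 4.

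Hence $A_1'X\simeq A_1X$. By the first relation of (4) for $j-1$, and by (F5),
$$A_1X\simeq w^{\varepsilon(j-2)}A_{j-1}\cdots A_1(\bar P\otimes K_{j-1}).$$
Therefore $W^\varepsilon\cong\kappa_\varepsilon u^{\varepsilon l_j}w^{\varepsilon(j-2)}Y_{j-1}$.

Multiply the long exact sequence of (3) by $w^{j-1}$. It becomes
$$\cdots\to hu^{-l_j}Y_{j-1}\to aq^{j-1}u^{l_j+2}Y_{j-1}\to Y_j\to\cdots.$$
The first term is odd and the second is even, so the first map is zero. Thus $Y_j$ is even, and
$$Y_j=u^{1-k_j}(1+aq^{j-1}t^{k_j})\,Y_{j-1}. \tag{5}$$

### Step 3: computing $Z_j$

Let $j<r$ and $m=r-j+1$. Now $A_i=A_i^+$ and $B_i=B_i^-$. Apply (3) to $K_m$, with its terms written as $(\mathbf 1\otimes K_{m-1})c_m^\varepsilon$. After commuting distant pieces, the term of sign $\varepsilon$ is
$$A_r\cdots A_{j+1}K_{m-1}\,(A_jT_1^\varepsilon B_j)\,X,\qquad X=c_{m-1}^\varepsilon B_{j+1}\cdots B_rP .$$

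Let $\gamma$ move the first thin strand left across columns $r,\dots,j+1$ by positive crossings. The braid relation gives $A_jT_1^\varepsilon B_j\simeq\gamma^{-1}C^\varepsilon\gamma$, where $C^\varepsilon$ acts on $(k_j,1)$.

The top labels of $A_jX$ begin with $(k_1,\dots,k_{j-1},k_j+1)$, so $A_jX\simeq0$ by Corollary 4. This says that $\gamma X$ is clasped along $(k_j,1)$. By Lemma 7 we may replace $A_jT_1^\varepsilon B_j$ by the shift $(wu^{1-k_j})^\varepsilon$. Then $K_{m-1}$ absorbs $c^\varepsilon_{m-1}$. So the homology of this term is $(w^{m-1}u^{1-k_j})^\varepsilon Z_{j+1}$, and (3) gives
$$\cdots\to u^{1-k_j}t^{k_j}Z_{j+1}\to u^{1-k_j}q^{r-j}Z_{j+1}\to Z_j\to\cdots.$$

By Steps 1 and 2, $Z_1$ is even. Lemma 1 shows successively that every $Z_j$ is even, and that
$$Z_j=u^{1-k_j}(q^{r-j}-t^{k_j})\,Z_{j+1}. \tag{6}$$
Finally (F1) gives $Z_r\cong[k_r]\,\mathcal H(P)$, where $[k_r]=u^{1-k_r}\frac{1-t^{k_r}}{1-t}$. So $\mathcal H(P)$ is even. Combining (5), (6) and $Z_1=Y_r$,
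$$\mathcal H(P)=U_{\bar\lambda}\prod_{j=1}^r\frac{1+aq^{j-1}t^{k_j}}{q^{r-j}-t^{k_j}}=U_\lambda .$$
In the last equality, the new numerators belong to the bottom boxes of the columns, and the new denominators belong to the first row. ∎

## 5. Adding a meridian

In §5 and §6, $X$ is a complex with equal top and bottom labels. Its last strands are the columns $\mathbf k$ of $\lambda$, and it is clasped above along them. We assume that $\mathcal H(X)$ is even. Every link in Theorem B has such a presentation before the meridian is added. For the Hopf link take $X=P_{\mathbf k}$, which is allowed by Theorem A.

Let $J_l$ be the positive braid in which a strand labelled $l$, on the right, encircles all the columns once.

**Proposition 8.** $\mathcal H(J_l(X\otimes\mathbf 1_l))$ is even, with series $\rho_\lambda(e_l)\,\mathcal H(X)$.

The case $\lambda=\emptyset$ is Lemma 2 with $k=0$, so assume $r\ge1$. We first treat the *inner meridians* $I_j[d]=A_j^+[d]B_j^+[d]$ for $0\le d\le k_j$.

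**Lemma 9.** The complex $u^{d(k_j+1)}I_j[d]X$ is built from shifts of $X$. The sum of these shifts is the coefficient of $z^d$ in
$$\nu_j(z)=\prod_{i=1}^{k_j}(1+q^{\lambda_i-j}t^iz).$$

*Proof.* For $j=r$ we have $I_r[d]={k_r\brack d}\mathbf 1$, and the claim is the $q$-binomial theorem.

Let $j<r$, and write $k=k_j$ and $k'=k_{j+1}$. Expand the crossing with column $j+1$ in $A_j[d]$. Consider the term $w^p\Omega_p$, and put $b=d-p$. Slide the split $d\to(b,p)$ down to the point where the strand leaves column $j$. The term becomes
$$w^p\,A_{j+1}[p]\;E^{(d)}\;A_{j+1}[b]\,B_j[b]\;B_j[p]\,X ,$$
where $E$ acts on columns $j$ and $j+1$. We simplify it in three moves.

First, $B_j[b]B_j[p]X$ is clasped along columns $j+1,\dots,r$. By Lemma 6 we may replace $A_{j+1}[b]$ by $A^-_{j+1}[b]$. Cancelling crossings and untwisting gives $A^-_{j+1}[b]B_j[b]\simeq u^{bk'}F^{(b)}$.

Second, apply (F1) to $E^{(d)}F^{(b)}$ on the labels $(k-p,k')$. For $i<b$, the web $E^{(d-i)}$ raises the label of column $j$ above $k$. These summands vanish by Corollary 4. Only ${k-k'\brack b}E^{(p)}$ remains.

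Third, in $E^{(p)}B_j[p]X$ slide the split of $E^{(p)}$ below the crossing with column $j+1$. On columns $j$ and $j+1$ the diagram becomes
$$(\mathbf 1\otimes T_{p,k'-p})(C^+\otimes\mathbf 1)(\mathbf 1\otimes S_{p,k'-p}).$$
By Corollary 4, $(\mathbf 1\otimes S_{p,k'-p})X$ is clasped along $(k,p)$. Lemma 7 and untwisting give
$$E^{(p)}B_j[p]X\simeq(wu^{p-k})^pu^{p(k'-p)}B_{j+1}[p]X .$$

The term is therefore $u^{bk'}{k-k'\brack b}(qu^{k'-k})^pI_{j+1}[p]X$. After multiplication by $u^{d(k+1)}$ it is
$$u^{b(k+k'+1)}{k-k'\brack b}\cdot q^p\,u^{p(k'+1)}I_{j+1}[p]X .$$
By downward induction on $j$, the generating function of the shifts is
$$\prod_{k'<i\le k}(1+t^iz)\cdot\nu_{j+1}(qz)=\nu_j(z). \qquad∎$$

*Proof of Proposition 8.* Write $k=k_1$, and regard columns $2,\dots,r$ as one cable $c$. Expand the lower of the two crossings with column $1$. Consider the term $w^p\Omega_p$, and put $b=l-p$.

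Slide the last merge of $\Omega_p$ through the upper crossing and untwist. This contributes $u^{l(k-p)}$. Next slide the split $l\to(b,p)$ downwards, around the closure, and down from the top until it reaches column $1$.

The closed diagram now has the strands $(b,p)$ to the right of the columns. From the bottom it consists of:

1. $X$, followed by $A_1[b]$;
2. the split of column $1$ into $(k-p,b,p)$;
3. the positive braid $\sigma_2\sigma_3\sigma_1\sigma_2\sigma_3$ on the four strands $(b,p,c,p)$;
4. the merge of $(k-p,p)$.

The braid equals $\sigma_2\sigma_1\sigma_2\sigma_3\sigma_2$, in which $\sigma_3$ is a crossing $T_{p,p}$. The Markov move deletes it and contributes $u^{p^2}(ah)^p$.

What is left is $\sigma_2\sigma_1\sigma_2^2=\sigma_1^2\sigma_2\sigma_1$ on $(b,p,c)$. The split absorbs the lowest $\sigma_1$, which contributes $u^{bp}$. The remaining diagram is
$$I_1[p]\,B_1^+[b]\,A_1^+[b]\,(X\otimes\mathbf 1_b).$$
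By Lemma 6 we may replace $A_1^+[b]$ by $A_1^-[b]$. Lemma 2 then removes the strand $b$ and contributes $u^{-kb}D_{k,b}$. So the homology of this term is
$$w^p(ah)^pu^{l(k-p)+p^2+bp-kb}D_{k,b}\,\mathcal H(I_1[p]X)=(aq)^pD_{k,b}\,\mathcal H\big(u^{p(k+1)}I_1[p]X\big).$$
By Lemma 9 it is even, so the series add over $p$. By the $q$-binomial theorem, the resulting multipliers of $\mathcal H(X)$ have generating function
$$\nu_1(aqz)\sum_bD_{k,b}z^b=\prod_{i\le k}(1+aq^{\lambda_i}t^iz)\prod_{i\ge1}\frac{1+at^{k+i}z}{1-t^{i-1}z}=\sum_l\rho_\lambda(e_l)z^l. \qquad∎$$

## 6. Schur colours and the proof of Theorem B

For $|\mathbf l|=m$, let $J_{\mathbf l}$ be the braid in which parallel strands $\mathbf l$ encircle the columns. Put $X_{\mathbf l}=J_{\mathbf l}(X\otimes\mathbf 1_{\mathbf l})$.

Write $\mathbf l=(\mathbf l',l)$. On the three cables $(\mathbf k,\mathbf l',l)$ we have $J_{\mathbf l}=\sigma_1\sigma_2^2\sigma_1$. The complex $\sigma_1(X\otimes\mathbf 1_{\mathbf l'})\sigma_1$ is clasped above along $\mathbf k$, and its homology is $\mathcal H(X_{\mathbf l'})$. So Proposition 8 and induction show that $\mathcal H(X_{\mathbf l})$ is even, with
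$$\mathcal H(X_{\mathbf l})=\mathcal H(X)\prod_i\rho_\lambda(e_{l_i}). \tag{7}$$

We now construct an action of $\mathfrak S_m$ on $\mathcal H(X_{1^m})$. It is the usual action by categorical traces; compare [PS, QR, GW].

**Canonical sliding maps.** As a complex of bimodules, a thin crossing has one cohomology group. It is a shifted transposition bimodule in degree $0$. All our bimodules are free on each side. Splitting all strands into thin ones and using (F2), we see that the only cohomology of $J_{\mathbf l}$ is the identity bimodule in degree $0$, shifted by $u^{2|\lambda|m}$. Fix such an identification for each $\mathbf l$.

For bimodules $Z,Z'\colon\mathbf l\to\mathbf l'$, taking $H^0$ gives a map on homotopy classes
$$\operatorname{Hom}(ZJ_{\mathbf l},J_{\mathbf l'}Z')\to\operatorname{Hom}(\mathbf 1_{\mathbf k}\otimes Z,\mathbf 1_{\mathbf k}\otimes Z').$$
It is bijective for webs, because $J_{\mathbf l'}Z'\simeq Z'J_{\mathbf l}$ and $J_{\mathbf l}$ is invertible. Hence it is bijective for their summands too.

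Let $\varphi_Z\colon ZJ_{\mathbf l}\to J_{\mathbf l'}Z$ be the class that maps to the identity. By bijectivity, $\varphi_Z$ is natural in $Z$ and compatible with composition, and $\varphi_{\mathbf 1}$ is the identity.

**Traces.** For $Y\colon\mathbf l\to\mathbf l$ put $\Phi(Y)=\mathcal H(YX_{\mathbf l})$. The map $\varphi_Z$, followed by cyclicity of Hochschild homology, gives $\theta_Z\colon\Phi(YZ)\to\Phi(ZY)$. It is natural in $Y$ and $Z$. It satisfies $\theta_{\mathbf 1}=1$ and $\theta_{Z'Z}=\theta_{Z'}\theta_Z$.

Merges and splits are biadjoint up to shift, so every $Z$ has a right adjoint $Z^*$. The unit and counit define a degree-preserving map
$$\chi(Z)\colon\Phi(\mathbf 1_{\mathbf l})\to\Phi(Z^*Z)\xrightarrow{\theta_Z}\Phi(ZZ^*)\to\Phi(\mathbf 1_{\mathbf l'}).$$
By naturality, $\chi(Z)$ is additive and depends only on the isomorphism class of $Z$. It is unchanged by shifts in $u$.

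In $\chi(Z'Z)$, naturality lets us apply the unit of $Z'$ after $\theta_Z$, and the counit of $Z$ before $\theta_{Z'}$. This unit and counit commute. Hence $\chi(Z'Z)=\chi(Z')\chi(Z)$, and the Grothendieck category at $u=1$ acts.

**The Schur colour.** At $u=1$, the Grothendieck ring of bimodules $1^m\to1^m$ is $\mathbb Z[\mathfrak S_m]$. This gives the action. Let $S\colon\mathbf l\to1^m$ be the complete split and $M$ the complete merge. At $u=1$,
$$[SM]=\sum_{g\in\mathfrak S_{\mathbf l}}g,\qquad [MS]=|\mathfrak S_{\mathbf l}| .$$
Therefore
$$\mathcal H(X_{\mathbf l})\cong\mathcal H(X_{1^m})^{\mathfrak S_{\mathbf l}}. \tag{8}$$

The homology with meridian coloured $\mathbb S^\mu$ is, by definition, the multiplicity space in $\mathcal H(X_{1^m})$ of the Specht module of the conjugate partition $\mu'$. For $\mu=1^m$ this module is trivial, and (8) recovers the column colour.

The Jacobi–Trudi identity expresses a Specht character through permutation characters. By Frobenius reciprocity, (8) and (7), the multiplicity space has series
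$$\mathcal H(X)\det\big(\rho_\lambda(e_{\mu'_i-i+j})\big)=\mathcal H(X)\,\rho_\lambda(s_\mu).$$
It is even because $\mathcal H(X_{1^m})$ is even. With Theorem A, this proves Theorem B. ∎

## 7. Proof of Theorem C

All strands are now thin. Write $P_n$ for the clasp on $n$ strands, and let $K_i$ act on the first $i$ strands. A clasped complex absorbs each positive crossing with shift $w$. We use two reductions.

**(a) Removing the first strand.** Suppose $i\ge2$ and $\mathcal H(K_{i-1}Y)$ is even. Then $\mathcal H(K_i(\mathbf 1_1\otimes Y))$ is even, with series $(1+aq^{i-1}t)\,\mathcal H(K_{i-1}Y)$.

To see this, apply (3) with terms $(\mathbf 1\otimes K_{i-1})c_i^\varepsilon$, and use the Markov move on the first strand. The two terms become $\kappa_\varepsilon w^{\varepsilon(i-2)}\mathcal H(K_{i-1}Y)$, and we conclude as in (5). For $i=1$ the first strand closes to an unknot, with factor $\frac{1+at}{1-t}$.

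**(b) Replacing $K$ by $P$.** For $i<n$, the complex $K_iP_n$ is clasped above by Corollary 4. So (2) gives triangles
$$tK_iP_n\to q^iK_iP_n\to K_{i+1}P_n .$$
Also $K_nP_n\simeq K_n$, because $K_n$ is clasped below by the argument of §4, Step 1. Suppose a closed diagram containing $K_n$ has even homology. By Lemma 1 it stays even when $K_n$ is replaced by any $K_iP_n$. Passing from $i$ to $i+1$ multiplies the series by $q^i-t$.

**The recursion.** Put $P=\mathbf 1_n\otimes P_m$. For $j+d\le m$ and $N=n+j$, define
$$f(j,d)=\mathcal H(L_{N+d}\cdots L_{N+1}K_NP).$$
By (a), $\mathcal H(K_m)$ is even. By (b), for $1\le j\le m$ the homology $\mathcal H(K_jP_m)$ is even and equals $U_{(m)}\prod_{i=1}^{j-1}(q^i-t)$. Now remove the first $n$ strands by (a). For all $0\le j\le m$ we find that $f(j,0)$ is even, with
$$f(j,0)=\frac{U_{(m)}}{1-t}\prod_{i=j}^{n+j-1}(1+aq^it)\prod_{i=0}^{j-1}(q^i-t).$$

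For $d\ge1$, apply (2) to $L_{N+1}K_N$. The two resulting terms are $f(j+1,d-1)$ and $t\,\mathcal H(L_{N+d}\cdots L_{N+2}K_NP)$. In the braid group,
$$L_{N+d}\cdots L_{N+2}=(T_{N+1}\cdots T_{N+d-1})\,L_{N+d-1}\cdots L_{N+1}\,(T_{N+d-1}\cdots T_{N+1}).$$
The $2(d-1)$ outer crossings commute with $K_N$ and, using cyclicity, are absorbed by $P$. By induction on $d$, every $f(j,d)$ is even and
$$f(j,d)=f(j+1,d-1)+tq^{d-1}f(j,d-1).$$
By the $q$-binomial theorem,
$$f(0,m)=\sum_jt^{m-j}q^{\binom{m-j}2}\binom mj_qf(j,0).$$

The braid $L_{n+m}\cdots L_{n+1}$ is the cabled Hopf braid times the full twist on the last $m$ strands. The clasp $P$ absorbs this twist with shift $q^{\binom m2}$. By (b), the homology of the Hopf link is even, with series
$$H_{n,m}=q^{-\binom m2}f(0,m)\Big/\prod_{i=1}^{n-1}(q^i-t).$$
Substituting the values $f(j,0)$ gives the first expression in Theorem C.

**The Macdonald form.** Put $\alpha=-1/(at)$, $x=q^n$ and $y=atz$. Write $(\,\cdot\,)_j$ for $(\,\cdot\,;Q)_j$. Then $U_{(m)}=(at)^m(\alpha)_m/(t)_m$. The $q$-binomial theorem and the $q$-Gauss sum give
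$$\begin{aligned}
\sum_m\frac{(t)_m}{(Q)_m}\frac{H_{n,m}}{U_{(n)}}z^m
&=\sum_{j,d}\frac{(t)_j(\alpha/x)_j}{(Q)_j}(xy)^j\,\frac{(\alpha Q^j)_d}{(Q)_d}(ty)^d\\
&=\frac{(\alpha ty)_\infty}{(ty)_\infty}\;{}_2\phi_1(t,\alpha/x;\alpha ty;Q,xy)
=\frac{(\alpha y)_\infty(txy)_\infty}{(ty)_\infty(xy)_\infty}.
\end{aligned}$$

On the other hand, put $e(z)=\sum_le_lz^l$. By [Mac, VI §§2, 4],
$$\sum_m\frac{(t)_m}{(Q)_m}\mathrm{Mac}_{(m)}z^m=\prod_{j\ge0}\frac{e(-tQ^jz)}{e(-Q^jz)} .$$
The homomorphism $\rho_{(n)}$ sends $e(-tz)/e(-z)$ to $\frac{(1-\alpha y)(1-txy)}{(1-ty)(1-xy)}$. So the two generating functions agree. ∎
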